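\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[subsection]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\pred}[1]{{{}^\star #1}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Integrals for Bialgebras by a Length Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni, Menini and Saracco attach to every bialgebra a space of integrals. They prove a dual Maschke-type theorem for it, and they show that for a left Artinian bialgebra it is one-dimensional and agrees with the space of integrals on the Hopf envelope. The second result depends on a separate study of Hopf envelopes. We give short, self-contained proofs of both theorems. The passage from bialgebras to Hopf algebras is reduced to comparing the lengths of the source and the image of one explicit map, and it works under a weaker hypothesis. We also answer a question of the same authors by means of a monoid bialgebra on two generators.
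\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Summation over a finite group $G$ is the first example of an \emph{integral}. Up to a scalar, it is the only translation invariant functional on the functions from $G$ to a field $\Bbbk$, and it can be normalised exactly when the representations of $G$ over $\Bbbk$ are completely reducible. For a Hopf algebra $H$, invariance of $\tau\in H^*$ takes the form
\begin{equation}\label{eq:classical}
h_1\tau(h_2)=\tau(h)1\qquad\text{for all }h\in H,
\end{equation}
and the solutions of \eqref{eq:classical} form the space $\int_l H^*$ of \emph{left integrals} on $H$.

Both features of the group case persist. Larson and Sweedler \cite{LS} proved that $\int_l H^*$ is one-dimensional when $H$ is finite-dimensional, and Liu and Zhang \cite{LZ} showed that every Artinian Hopf algebra is finite-dimensional. Normalised integrals characterise cosemisimplicity \cite{Sweedler} and coseparability \cite{Larson}. Without an antipode, however, \eqref{eq:classical} may have too few solutions or too many. This led Ardizzoni, Menini and Saracco \cite{AMS-int} to define, for any bialgebra $B$, a space $\int_l\pred{B}$ of functionals on a quotient coalgebra $B\oslash B$ of $B\otimes B^{\mathrm{cop}}$. Writing $i_B\colon B\to B\oslash B$ for the canonical map, their two principal results are the following.
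\begin{itemize}
\item[(A)] \cite[Proposition 3.1.2 and Theorem 3.1.3]{AMS-int}. If $B$ is coseparable as a coalgebra in right $B$-modules, then it has a total integral. The converse holds when $i_B$ is injective.
\item[(B)] \cite[Proposition 3.5.1]{AMS-int}. If $B$ is finite-dimensional or left Artinian, then $\int_l\pred{B}=\int_l(B\oslash B)^*$, and this space is spanned by the pullback of a non-zero integral on the Hopf envelope $\mathrm{H}(B)$.
\end{itemize}
The difficulty lies in (B). The only proof we know quotes from \cite{AMS-env} that $\mathrm{H}(B)=B/\ker(i_B)\cong B\oslash B$ and that this Hopf algebra is finite-dimensional. The description of $\mathrm{H}(B)$ is reached there through a study of the surjectivity of $i_B$, using the theory of $n$-Hopf algebras in finite dimension and different techniques for right perfect algebras.

In this note one observation replaces that machinery. For a finite-dimensional subcoalgebra $V$ of $B$, the module map
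\[
(B\oslash 1)\otimes V\longrightarrow (B\oslash B)\otimes V,\qquad (x\oslash 1)\otimes v\longmapsto (x\oslash v_1)\otimes v_2,
\]
has an image which contains its source. If the source has finite length, the map must be an automorphism of it. From this one reads off at once that $i_B$ is surjective, that $\ker(i_B)$ is a two-sided ideal, and that $B/\ker(i_B)$ has an antipode (Lemma~\ref{lem:key}). The finite-dimensional and the Artinian cases are treated together, and the only hypothesis needed is that $B/\ker(i_B)$ has finite length as a left $B$-module.

The objects $B\oslash B$ and $i_B$, and the identification of $\mathrm{H}(B)$ in the Artinian case, are due to \cite{AMS-env}. That paper also describes the Hopf envelope of a right perfect bialgebra, which (B) does not require and which we do not reprove. The last step of Lemma~\ref{lem:key}, where a surjective Galois map is seen to be bijective, is the familiar argument for quotients of Hopf algebras; see Nichols \cite{Nichols} and Schauenburg \cite[Theorem 2.1]{Schauenburg}. As for (A), the original proof is already elementary. Ours uses the same correspondence between forms and colinear maps, and the only gain is that the computations with elements disappear.

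We first recall the Hopf algebra case in \S\ref{ssec:hopf}, with proofs, so that no result on integrals or on Hopf envelopes has to be quoted. The definitions are in \S\ref{ssec:def} and the length argument is in \S\ref{ssec:iB}. Statement (A) is Theorem~\ref{thm:maschke} and statement (B) is contained in Theorem~\ref{thm:main}. Together they determine the coseparable left Artinian bialgebras (Corollary~\ref{cor:cosep}). Finally, \S\ref{sec:examples} tests the hypotheses on monoid bialgebras. In particular, it provides a bialgebra with $\int_l\pred{B}\neq\int_l(B\oslash B)^*$, as asked for at the end of \cite[\S4.5]{AMS-int}.

\section{Bialgebras and their integrals}

We work over an arbitrary field $\Bbbk$ and write $\Delta(x)=x_1\otimes x_2$. For a bialgebra $B$ we put $B^+=\ker(\varepsilon)$, and $\mathfrak{M}_B$ is the monoidal category of right $B$-modules.

The following textbook facts are used freely. Every finite subset of a coalgebra lies in a finite-dimensional subcoalgebra. A left Artinian ring has finite length as a left module, it is semisimple modulo its radical, and idempotents lift modulo the radical. Additivity of the length $\ell$ will be used in this form:
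\begin{itemize}
\item[(L)] if $X$ has finite length and the image of a module map $T\colon X\to Y$ contains a submodule $X'\cong X$, then $T$ is injective and its image is $X'$.
\end{itemize}
Indeed, $\ell(X)=\ell(X')\leq\ell(T(X))=\ell(X)-\ell(\ker T)$.

\subsection{The Hopf algebra case}\label{ssec:hopf}

Everything in this subsection is known. A bialgebra $H$ has an antipode as soon as its \emph{Galois map}
\[
\beta\colon H\otimes H\to H\otimes H,\qquad h\otimes k\mapsto hk_1\otimes k_2,
\]
is bijective. The reason is that $\phi\mapsto[h\otimes k\mapsto h\phi(k_1)\otimes k_2]$ is an anti-isomorphism from the convolution algebra $\mathrm{End}_\Bbbk(H)$ onto the algebra of left $H$-linear, right $H$-colinear endomorphisms of $H\otimes H$, and it sends $\id_H$ to $\beta$.

The next statement combines the theorems of Liu--Zhang \cite{LZ} and Larson--Sweedler \cite{LS}. In the proof, the argument with $W$ goes back to Sweedler \cite{Sweedler}, and the final count is a standard use of the tensor identity (compare \cite{Stefan}).

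\begin{proposition}\label{prop:hopf}
A left Artinian Hopf algebra $H$ is finite-dimensional, and $\dim\int_l H^*=1$.
\end{proposition}

\begin{proof}
The field $H/H^+$ is one of the simple factors of $H$ modulo its radical. Lift the unit of this factor to an idempotent $e\in H$. Then $\varepsilon(e)=1$, and $e$ kills every simple left module other than $\Bbbk$. Since $X\mapsto eX$ is exact, $\dim eH\leq\ell(H)<\infty$. Hence the smallest subspace $W$ with $\Delta(eH)\subseteq W\otimes H$ is finite-dimensional. It is spanned by the elements $u_1\varphi(u_2)$ with $u\in eH$ and $\varphi\in H^*$. For $u\in eH$ and $h\in H$ we have
\[
u_1h\otimes u_2=\Delta(uh_1)\big(1\otimes S(h_2)\big)\in W\otimes H,
\]
so $W$ is a right ideal. It contains $e_1S(e_2)=1$, and therefore $H=W$.

Write $\Hom^H$ for maps of left $H$-comodules, so that $\int_l H^*=\Hom^H(H,\Bbbk)$. Let $N$ be a left comodule of finite dimension $n$, and let $N^*$ be its dual, with coaction determined by $\xi_{-1}\,\xi_0(v)=S(v_{-1})\,\xi(v_0)$. Duality gives $\Hom^H(H,N)\cong\Hom^H(H\otimes N^*,\Bbbk)$. The map $h\otimes\xi\mapsto h\xi_{-1}\otimes\xi_0$, with inverse $h\otimes\xi\mapsto hS(\xi_{-1})\otimes\xi_0$, identifies the tensor product comodule $H\otimes N^*$ with a direct sum of $n$ copies of $H$. Thus
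\[
\textstyle\dim\Hom^H(H,N)=n\cdot\dim\int_l H^*.
\]
For $N=H$ the left-hand side equals $n$, because $g\mapsto\varepsilon\circ g$ is a bijection $\Hom^H(H,H)\to H^*$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 5.1.4]{DNR}}]\label{lem:strong}
A functional $\tau$ on a Hopf algebra $H$ is a left integral if and only if
\begin{equation}\label{eq:strong}
h_1\,\tau\big(h_2S(k)\big)=\tau\big(hS(k_1)\big)\,k_2\qquad\text{for all }h,k\in H.
\end{equation}
\end{lemma}

\begin{proof}
For $k=1$ this is \eqref{eq:classical}. Conversely, \eqref{eq:classical} applied to $hS(k_1)$ gives
\[
\tau\big(hS(k_1)\big)\,k_2=h_1S(k_2)k_3\,\tau\big(h_2S(k_1)\big)=h_1\,\tau\big(h_2S(k)\big).\qedhere
\]
\end{proof}

\subsection{Integrals without an antipode}\label{ssec:def}

Let $B$ be a bialgebra. Following \cite{AMS-env}, put
\[
B\oslash B\coloneqq (B\otimes B)/(B\otimes B)\Delta(B^+)
\]
and write $x\oslash y$ for the class of $x\otimes y$. This is a left $B\otimes B$-module, whose defining relations are
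\begin{equation}\label{eq:rel}
xb_1\oslash yb_2=\varepsilon(b)\,x\oslash y\qquad\text{for all }x,y,b\in B.
\end{equation}
It is also a coalgebra, with $\Delta(x\oslash y)=(x_1\oslash y_2)\otimes(x_2\oslash y_1)$ and $\varepsilon(x\oslash y)=\varepsilon(x)\varepsilon(y)$. To see that $\Delta$ is well defined, apply \eqref{eq:rel} twice to $(x_1b_1\oslash y_2b_4)\otimes(x_2b_2\oslash y_1b_3)$. The map
\[
i_B\colon B\to B\oslash B,\qquad x\mapsto x\oslash 1,
\]
is a coalgebra map. By \eqref{eq:rel}, the elements of $\pred{B}\coloneqq(B\oslash B)^*$ are the morphisms $B\otimes B\to\Bbbk$ in $\mathfrak{M}_B$.

\begin{definition}[{\cite[\S2.3]{AMS-int}}]
A \emph{left integral in} $\pred{B}$ is a functional $f$ on $B\oslash B$ such that
\begin{equation}\label{eq:int}
i_B(x_1)\,f(x_2\oslash y)=f(x\oslash y_1)\,i_B(y_2)\qquad\text{for all }x,y\in B.
\end{equation}
It is \emph{total} if $f(1\oslash 1)=1$. The space of left integrals is denoted by $\int_l\pred{B}$.
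\end{definition}

The symbol $\int_l(B\oslash B)^*$ stands instead for the solutions of \eqref{eq:classical} on the coalgebra $B\oslash B$, with the group-like element $1\oslash 1$ in the role of $1$.

The \emph{Hopf envelope} of $B$ is the universal bialgebra map $B\to\mathrm{H}(B)$ into a Hopf algebra. For any bialgebra map $g$ from $B$ to a Hopf algebra, the formula $g(x)Sg(y)$ respects \eqref{eq:rel}. It therefore defines a linear map $\widehat{g}$ on $B\oslash B$ with
\begin{equation}\label{eq:hat}
\widehat{g}(x\oslash y)=g(x)Sg(y)\qquad\text{and}\qquad\widehat{g}\circ i_B=g.
\end{equation}

\subsection{The kernel and the image of \texorpdfstring{$i_B$}{iB}}\label{ssec:iB}

Let $B$ act on $B\oslash B$ through the first factor, so that $i_B$ is left $B$-linear. Then $K\coloneqq\ker(i_B)$ is a left ideal and a coideal. Put $Q\coloneqq B/K\cong i_B(B)$ and let $q\colon B\to Q$ be the projection. Since $x\oslash y=(1\otimes y)\cdot i_B(x)$, we have
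\begin{equation}\label{eq:K}
x\oslash y=0\qquad\text{for all }x\in K,\ y\in B.
\end{equation}

\begin{lemma}\label{lem:key}
Suppose that $Q$ has finite length as a left $B$-module. Then $i_B$ is surjective, $K$ is a bi-ideal, and the bialgebra $Q$ is a Hopf algebra.
\end{lemma}

\begin{proof}
Let $V$ be any finite-dimensional subcoalgebra of $B$, and let $B$ act on tensor products through the first factor only. By \eqref{eq:K}, there is a left $B$-linear map
\[
T\colon Q\otimes V\to(B\oslash B)\otimes V,\qquad q(x)\otimes v\mapsto(x\oslash v_1)\otimes v_2.
\]
By \eqref{eq:rel}, for all $x\in B$ and $v\in V$,
\begin{equation}\label{eq:T}
T\big(q(xv_1)\otimes v_2\big)=(xv_1\oslash v_2)\otimes v_3=i_B(x)\otimes v.
\end{equation}
So the image of $T$ contains $i_B(B)\otimes V$, which is a copy of the finite length module $Q\otimes V$. By (L),
\[
T\text{ is injective and its image is }i_B(B)\otimes V.
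\]
The three claims follow, since $V$ can be chosen to contain any finite subset of $B$.

First, $(x\oslash v_1)\otimes v_2\in i_B(B)\otimes V$. Applying $\id\otimes\varepsilon$ gives $x\oslash v\in i_B(B)$, so $i_B$ is surjective.

Second, if $x\in K$, then \eqref{eq:T} and the injectivity of $T$ give $q(xv_1)\otimes v_2=0$. Applying $\id\otimes\varepsilon$ gives $xv\in K$, so $K$ is a bi-ideal.

Third, the elements $q(xv_1)\otimes v_2$ span $Q\otimes V$, because $T$ is injective and sends them to a spanning set of its image. Applying $\id\otimes q$, we see that the Galois map of $Q$ sends $Q\otimes q(V)$ onto itself. It is left $B$-linear, so by (L) it is bijective on $Q\otimes q(V)$. Hence it is bijective on $Q\otimes Q$, and $Q$ has an antipode.
\end{proof}

\section{The two theorems}

\subsection{Coseparability and total integrals}

A bialgebra $B$ is \emph{coseparable as a coalgebra in} $\mathfrak{M}_B$ if there is a morphism $\theta\colon B\otimes B\to B$ in $\mathfrak{M}_B$ such that $\theta\circ\Delta=\id$ and
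\begin{equation}\label{eq:bicol}
(\id\otimes\theta)\circ(\Delta\otimes\id)=\Delta\circ\theta=(\theta\otimes\id)\circ(\id\otimes\Delta).
\end{equation}

\begin{theorem}[Dual Maschke-type theorem]\label{thm:maschke}
If a bialgebra $B$ is coseparable as a coalgebra in $\mathfrak{M}_B$, then there is a total integral in $\pred{B}$. If $i_B$ is injective, the converse holds as well.
\end{theorem}

\begin{proof}
For $f\in\pred{B}$, the composites $\theta^l_f\coloneqq(\id\otimes f)\circ(\Delta\otimes\id)$ and $\theta^r_f\coloneqq(f\otimes\id)\circ(\id\otimes\Delta)$ are morphisms in $\mathfrak{M}_B$, and \eqref{eq:int} says that $i_B\circ\theta^l_f=i_B\circ\theta^r_f$.

Given $\theta$, put $f=\varepsilon\circ\theta$. Applying $\id\otimes\varepsilon$ and $\varepsilon\otimes\id$ to \eqref{eq:bicol} gives $\theta^l_f=\theta=\theta^r_f$. So $f$ is an integral, and $f(1\oslash1)=\varepsilon\theta\Delta(1)=1$.

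Given a total integral $f$ with $i_B$ injective, put $\theta\coloneqq\theta^l_f=\theta^r_f$. By coassociativity, these two expressions yield the two equalities in \eqref{eq:bicol}. The map $\theta\circ\Delta$ is right $B$-linear and fixes $1$, so it is the identity.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:main}
Let $B$ be a bialgebra such that $Q=B/\ker(i_B)$ has finite length as a left $B$-module; for instance, let $B$ be finite-dimensional or left Artinian. Then $q\colon B\to Q$ is the Hopf envelope of $B$, the Hopf algebra $Q$ is finite-dimensional, and $\widehat{q}\colon B\oslash B\to Q$ is an isomorphism of coalgebras. Moreover,
\[
\textstyle\int_l\pred{B}=\int_l(B\oslash B)^*=\Bbbk\,(\tau\circ\widehat{q}\,)
\]
for a non-zero left integral $\tau$ on $Q$. In particular, $\int_l\pred{B}$ is one-dimensional.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, $Q$ is a Hopf algebra and $i_B$ induces a coalgebra isomorphism $Q\to B\oslash B$. Its inverse is $\widehat{q}$, because $\widehat{q}\circ i_B=q$. By \eqref{eq:hat}, every bialgebra map from $B$ to a Hopf algebra kills $K$, and hence factors uniquely through $q$. Thus $Q=\mathrm{H}(B)$. Since $Q$ is left Artinian, Proposition~\ref{prop:hopf} shows that it is finite-dimensional and that $\int_lQ^*=\Bbbk\tau$ with $\tau\neq0$.

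Every $f\in\pred{B}$ has the form $\varphi\circ\widehat{q}$ for a unique $\varphi\in Q^*$. The isomorphism $\widehat{q}$ turns \eqref{eq:int} for $f$ into \eqref{eq:strong} for $\varphi$, with $h=q(x)$ and $k=q(y)$. As $\widehat{q}(1\oslash1)=1$, it also turns \eqref{eq:classical} for $f$ into \eqref{eq:classical} for $\varphi$. By Lemma~\ref{lem:strong}, each of these conditions means that $\varphi\in\Bbbk\tau$.
\end{proof}

\begin{remark}
If $B$ is finite-dimensional, one may read ``dimension'' for ``length'' throughout and omit the first half of the proof of Proposition~\ref{prop:hopf}. In general, the theorem shows that its own hypothesis is equivalent to $\dim(B\oslash B)<\infty$.
\end{remark}

\begin{corollary}\label{cor:cosep}
Let $B$ be as in Theorem~\ref{thm:main}. Then $B$ is coseparable as a coalgebra in $\mathfrak{M}_B$ if and only if it is a finite-dimensional Hopf algebra with a left integral $\tau$ such that $\tau(1)=1$.
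\end{corollary}

\begin{proof}
Suppose that $B$ is coseparable, and write $\theta=\theta^l_f=\theta^r_f$ as in the proof of Theorem~\ref{thm:maschke}. Since $\widehat{q}$ is injective, $x\oslash y=0$ whenever $x$ or $y$ lies in $K$. So $\theta^r_f$ kills $K\otimes B$ and $\theta^l_f$ kills $B\otimes K$. As $K$ is a coideal, $K=\theta\Delta(K)=0$. On the other hand, $K=0$ for every Hopf algebra, by \eqref{eq:hat} with $g=\id$. Thus either condition forces $B=Q$, and then the two are equivalent by Theorems~\ref{thm:maschke} and~\ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

Let $M$ be a monoid and $B=\Bbbk M$. By \eqref{eq:rel}, $B\oslash B$ has a basis of group-like elements $m\oslash n$, indexed by the classes of the equivalence relation on $M\times M$ generated by $(m,n)\sim(mp,np)$. Hence $\int_l(B\oslash B)^*=\Bbbk\delta$, where $\delta$ is $1$ on $1\oslash1$ and $0$ on the other basis elements. Condition \eqref{eq:int} reads
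\begin{equation}\label{eq:monoid}
f(m\oslash n)\,(m\oslash1-n\oslash1)=0\qquad\text{for all }m,n\in M.
\end{equation}

\subsection{Monoids with a zero}

\begin{example}
Suppose that $M\neq\{1\}$ has a zero element $z$. Then $m\oslash n=z\oslash z$ for all $m,n\in M$. So $Q=\Bbbk$, Theorem~\ref{thm:main} applies, and $\delta$ is a total integral. By Corollary~\ref{cor:cosep}, $B$ is not coseparable in $\mathfrak{M}_B$. Thus the injectivity of $i_B$ cannot be dropped from Theorem~\ref{thm:maschke}.

If $M$ is obtained by adjoining $z$ to $(\mathbb{N},+)$, then $B/\Bbbk z\cong\Bbbk[X]$ as algebras, and $B$ is not left Artinian. So the hypothesis of Theorem~\ref{thm:main} is strictly weaker than that of (B).
\end{example}

\subsection{A case where the two spaces of integrals differ}

\begin{example}
Let $M=\langle a,c\mid a^2=a\rangle$. We claim that $\int_l\pred{B}=0$, whereas $\int_l(B\oslash B)^*=\Bbbk\delta$. On the one hand,
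\[
ac\oslash c=a\oslash1=a^2\oslash a=a\oslash a=1\oslash1.
\]
On the other hand, the first letter of a word and its number of letters $c$ depend only on its class in $M$. Consider the property ``$m$ begins with $c$ and contains more letters $c$ than $n$''. It holds for $(m,n)$ if and only if it holds for $(mp,np)$, since the inequality forces $m\neq1$. It holds for $(c,1)$ and fails for $(ac,1)$. Therefore $ac\oslash1\neq c\oslash1$.

Now let $f\in\int_l\pred{B}$. Taking $(m,n)=(ac,c)$ in \eqref{eq:monoid} gives $f(1\oslash1)=0$. If $f(m\oslash n)\neq0$ for some $m,n$, then $m\oslash1=n\oslash1$ by \eqref{eq:monoid}. Acting with $1\otimes n$, we get $m\oslash n=n\oslash n=1\oslash1$, a contradiction. Hence $f=0$. In particular, the equality of the two spaces in Theorem~\ref{thm:main} fails for general bialgebras.
\end{example}

\end{document}
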